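# Ulrich ideals and modules over all rational surface singularities, and over rings of minimal multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We list the Ulrich ideals of every rational surface singularity, of any multiplicity and in any characteristic, by a closed formula in terms of the resolution graph. We prove that a non-parameter ideal admits an Ulrich module only if it is on this list, and we characterize its Ulrich modules by their rank and first Chern class. We also describe the Ulrich ideals of Cohen–Macaulay rings of minimal multiplicity in every positive dimension.

## 1. Introduction

Let $(A,\mathfrak m,k)$ be a Cohen–Macaulay local ring of dimension $d\ge1$ and multiplicity $e$, with $k$ infinite. We write $\operatorname{len}$ for length, $\mu$ for the minimal number of generators, $\Omega$ for the minimal syzygy, and MCM for maximal Cohen–Macaulay. Let $I$ be an $\mathfrak m$-primary ideal with minimal reduction $Q$. Following [G1]:

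- $I$ is an *Ulrich ideal* if $I\ne Q$, $I^2=QI$, and $I/I^2$ is free over $A/I$.
- A nonzero MCM module $M$ is *$I$-Ulrich* if $IM=QM$ and $M/IM$ is free over $A/I$. The first condition is equivalent to $\operatorname{len}(M/IM)=e(I;M)$.

Problem 1.3 of [G2] asks, for rings of finite Cohen–Macaulay type, for all Ulrich ideals, all $I$-Ulrich modules, and all ideals $I$ admitting such a module.

### Known results

Goto, Ozeki, Takahashi, Watanabe and Yoshida solved this problem for rational double points in characteristic zero [G2, Theorems 1.4, 5.2, 5.7]. They treated simple hypersurface singularities in [G3].

For rational surface singularities with $e\ge3$, they showed that Ulrich ideals are integrally closed and gave a recursive test for them in terms of sequences of cycles [G2, Theorems 6.2, 6.4]. Maeda and Yoshida [MY] obtained explicit lists for rational triple points and for quotient singularities in characteristic zero, working through the classifications of these singularities. For triple points they found that the Ulrich ideals are the proper ideals containing the trace of the canonical module $\omega_A$. Classifications of rational graphs are available only in low multiplicity or for special classes [S].

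The two questions on modules were left open in [G2] for $e\ge3$, even for the cyclic quotient $\frac17(1,3)$. Nakajima and Yoshida [NY] treated the case $I=\mathfrak m$ for cyclic quotients.

In other dimensions, Isobe [Is] characterized Ulrich ideals of hypersurfaces. Goto, Isobe and Kumashiro [GIK] studied them in dimension one, in particular for generalized Gorenstein rings of minimal multiplicity.

### New results

A *rational surface singularity* will mean a non-regular complete normal local domain of dimension two, with algebraically closed residue field of any characteristic, whose minimal resolution $\pi:X\to\operatorname{Spec}A$ satisfies $H^1(X,\mathcal O_X)=0$.

Let $Z_0=\sum n_EE$ be the fundamental cycle, and let $v_E$ be the valuation of the exceptional curve $E$. Put $H=\{E:E^2\le-3\}$. This set is empty exactly when $e=2$. For an $\mathfrak m$-primary ideal $I$ put
$$Z(I)=\sum_E v_E(I)E,\qquad \tau(I)=\{E: v_E(I)=n_E\operatorname{len}(A/I)\}.$$

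Call a set $T$ of exceptional curves *admissible* if $T\neq\emptyset$ and $T\supseteq H$. The curves outside $T$ are $(-2)$-curves, so their connected components $\Delta$ are Dynkin diagrams. Call $\Delta$ *marked* if $Z_0\cdot E\ne0$ for some $E\in\Delta$. We will see that this curve is unique, and that up to a diagram symmetry it is as in the following table.

The curves $\alpha_1,\dots,\alpha_n$ of $\Delta$ are numbered as in [B]. The $\mathbb Q$-cycle $\varpi_i$ on $\Delta$ is defined by $\varpi_i\cdot\alpha_j=-\delta_{ij}$, and $\varpi_{n+1}=0$.

| $\Delta$ | marked curve | $\rho_\Delta$ | $h_\Delta$ | $C_\Delta(\ell)$ for $2\le\ell\le h_\Delta$ | support of $C_\Delta(\ell)$ |
|---|---|---|---|---|---|
| $\mathsf A_n$ | $\alpha_p$, $2p\le n+1$ | $p$ | $\lfloor (n+1)/p\rfloor$ | $\ell\varpi_p-\varpi_{\ell p}$ | $\alpha_1,\dots,\alpha_{\ell p-1}$ |
| $\mathsf D_n$ | $\alpha_1$ | $2$ | $2$ | $2\varpi_1$ | $\Delta$ |
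| $\mathsf D_n$, $n$ even | $\alpha_n$ | $n/2$ | $2$ | $2\varpi_n$ | $\Delta$ |
| $\mathsf D_n$, $n$ odd | $\alpha_n$ | $(n-1)/2$ | $2$ | $2\varpi_n-\varpi_1$ | $\Delta\setminus\{\alpha_1\}$ |
| $\mathsf E_6$ | $\alpha_1$ | $2$ | $3$ | $2\varpi_1-\varpi_6$; $3\varpi_1$ | $\Delta\setminus\{\alpha_6\}$; $\Delta$ |
| $\mathsf E_7$ | $\alpha_7$ | $3$ | $2$ | $2\varpi_7$ | $\Delta$ |

Put $C_\Delta(1)=0$. With $\Delta$ running over the marked components, define
$$\rho(T)=\sum_\Delta\rho_\Delta,\qquad N(T)=\begin{cases}\min_\Delta h_\Delta&\text{if }\rho(T)=e,\\ 1&\text{otherwise,}\end{cases}$$
$$I^T_\ell=H^0\Big(X,\mathcal O_X\big(-\ell Z_0+\textstyle\sum_\Delta C_\Delta(\ell)\big)\Big)\qquad(1\le \ell\le N(T)).$$

**Theorem A.** *Let $A$ be a rational surface singularity.*

1. *If $e\ge3$, the Ulrich ideals of $A$ are exactly $\mathfrak m=I^H_1\supsetneq I^H_2\supsetneq\dots\supsetneq I^H_{N(H)}$.*
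2. *If $e=2$, they are exactly the ideals $I_\ell^{\{E\}}$, where $E$ is any exceptional curve and $1\le\ell\le N(\{E\})$.*
3. *For every admissible $T$ we have $\rho(T)\le e$. The ideals $I^T_\ell$ are exactly the $\mathfrak m$-primary ideals $I$ with $T\subseteq\tau(I)$. The ideal $I^T_\ell$ has colength $\ell$ and equals $\{f\in A:v_E(f)\ge\ell n_E\}$ for each $E\in T$. The set $\tau(I_\ell^T)$ is the complement of the support of $\sum_\Delta C_\Delta(\ell)$.*

For an MCM module $M$, let $c(M)$ be the first Chern class of the vector bundle $\widetilde M=\pi^*M/\text{torsion}$.

**Theorem B.** *Let $A$ be a rational surface singularity, and let $I$ be any $\mathfrak m$-primary ideal that is not a parameter ideal. The following are equivalent:*

*(a) $I$ is an Ulrich ideal;*

*(b) an $I$-Ulrich module exists;*

*(c) $\tau(I)$ is admissible.*

*When these hold, a nonzero MCM module $M$ is $I$-Ulrich if and only if*
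$$c(M)\cdot Z_0=(e-1)\operatorname{rank}M\qquad\text{and}\qquad c(M)\cdot E=0\ \text{ for all }E\notin\tau(I).$$
*The first equation says that $M$ is $\mathfrak m$-Ulrich.*

Theorems A and B answer the three questions of [G2, Problem 1.3] for all rational surface singularities, of finite Cohen–Macaulay type or not. For modules the answer is a numerical criterion, not an enumeration of isomorphism classes.

The last theorem holds in every positive dimension. For a nonfree finitely generated module $M$, let $\mathfrak f(M)$ be the ideal generated by the entries of a minimal presentation matrix. For a proper ideal $I$, the module $M/IM$ is free over $A/I$ if and only if $\mathfrak f(M)\subseteq I$.

**Theorem C.** *Let $A=S/\mathfrak a$, where $(S,\mathfrak n)$ is regular local and $\mathfrak a\subseteq\mathfrak n^2$. Suppose that $A$ is Cohen–Macaulay of minimal multiplicity $e\ge2$, that is, $\dim S=d+e-1$. Let $I=J/\mathfrak a$ be $\mathfrak m$-primary. The following are equivalent:*

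*(a) $I$ is an Ulrich ideal;*

*(b) $J$ is a parameter ideal of $S$ and $\mathfrak a\subseteq J^2$.*

*If $e\ge3$, they are also equivalent to:*

*(c) $A/I$ is a complete intersection and $\mathfrak f(\omega_A)\subseteq I$.*

The case $e=2$ of Theorem C is essentially contained in [Is]. Section 6 gives consequences, including a sharp bound on the number of Ulrich ideals and the extension of the Maeda–Yoshida theorem to all multiplicities.

## 2. Algebraic preliminaries

We use two results of [G1, Lemma 2.3 and Theorem 4.1].

- **(U1)** If $I^2=QI$, then $I/I^2$ is free over $A/I$ if and only if $I/Q$ is.
- **(U2)** If $I$ is an Ulrich ideal, then $\Omega^i(A/I)$ is $I$-Ulrich for all $i\ge d$.

Since $Q\cap\mathfrak mI=\mathfrak mQ$, we have $\mu(I/Q)=\mu(I)-d$. If $I\ne Q$, no $I$-Ulrich module is free. Part (a) of the next lemma is well known; see [KT].

**Lemma 2.1.** *Let $M$ be a nonfree MCM module.*

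*(a) If $A$ has minimal multiplicity, then $\Omega M$ is $\mathfrak m$-Ulrich.*

*(b) If $M$ is $I$-Ulrich, then $\mu(\Omega M)=\mu(M)(\mu(I)-d)$.*

*Proof.* The minimal sequence $0\to\Omega M\to F\to M\to0$ stays exact modulo any parameter ideal.

(a) A minimal reduction $Q$ of $\mathfrak m$ contains $\mathfrak m^2$. Hence $\Omega M/Q\Omega M\subseteq\mathfrak mF/QF$ is killed by $\mathfrak m$.

(b) For a minimal reduction $Q$ of $I$ we have $M/QM=F/IF$. Hence $\Omega M/Q\Omega M\cong(I/Q)^{\mu(M)}$. ∎

## 3. Proof of Theorem B

In Sections 3 and 4, $A$ is a rational surface singularity. On any resolution, with canonical divisor $K$, put $\chi(D)=-(D^2+K\cdot D)/2$. Then
$$\chi(D+D')=\chi(D)+\chi(D')-D\cdot D'.$$
For a cycle $D>0$ put $I_D=H^0(\mathcal O(-D))$, an integrally closed $\mathfrak m$-primary ideal. We use the following standard facts [A, L].

- **(R1)** The functor $H^1$ is right exact on coherent sheaves and vanishes on globally generated ones. In particular $\operatorname{len}(A/I_D)\le h^0(\mathcal O_D)=\chi(D)$ for $D>0$.
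- **(R2)** If $Z>0$ is anti-nef, then $\mathcal O(-Z)$ is globally generated, $\operatorname{len}(A/I_Z)=\chi(Z)$, and $e(I_Z)=-Z^2$. If $I\mathcal O=\mathcal O(-Z)$, then the integral closure $\bar I$ equals $I_Z$.
- **(R3)** On $X$ we have $K\cdot E=-E^2-2\ge0$ and $\mathfrak m=I_{Z_0}$. Moreover $e=-Z_0^2=K\cdot Z_0+2$ and $\mu(\mathfrak m)=e+1$.

If $Z>0$ is anti-nef and $Q$ is a minimal reduction of $I_Z$, then $I_Z^2=QI_Z$. Indeed, the Koszul sequence $0\to\mathcal O\to\mathcal O(-Z)^2\to\mathcal O(-2Z)\to0$ gives $QI_Z=I_{2Z}\supseteq I_Z^2$.

Parts (a) and (b) of the next lemma are known [AV, Es, Ka]. We include proofs to cover all characteristics. Part (c) lets us treat ideals that are not assumed to be integrally closed.

**Lemma 3.1.** *Let $M$ be an MCM module of rank $r>0$, and let $I$ be $\mathfrak m$-primary.*

*(a) $\widetilde M$ is locally free, $H^0(\widetilde M)=M$, and $c(M)\cdot E\ge0$ for all $E$.*

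*(b) $\operatorname{len}(M/\bar IM)=r\operatorname{len}(A/\bar I)+c(M)\cdot Z(I)$. In particular, $\mu(M)=r+c(M)\cdot Z_0$.*

*(c) $\operatorname{len}(\bar IM/IM)\le r\operatorname{len}(\bar I/I)$.*

*Proof.* (a) Since $M$ is reflexive, restriction to the punctured spectrum shows that $\widetilde M$ and its locally free double dual both have $M$ as module of global sections. Their quotient has finite length. It has no sections because $H^1(\widetilde M)=0$, so it is zero. Global generation gives $c(M)\cdot E\ge0$.

(b) Choose a resolution $\sigma:X'\to X$ with $I\mathcal O_{X'}=\mathcal O(-Z)$. Then $\sigma_*Z=Z(I)$. Put $\mathcal M=\sigma^*\widetilde M$, so that $H^0(\mathcal M)=M$.

Generators of $M$ give an exact sequence $0\to\mathcal N\to\mathcal O^{\mu(M)}\to\mathcal M\to0$ with $H^1(\mathcal N)=0$. The sheaf $\mathcal N(-Z)$ is a quotient of a sum of copies of $\mathcal N$, so $H^1(\mathcal N(-Z))=0$. Therefore $H^0(\mathcal M(-Z))=\bar IM$. Both $\mathcal M$ and $\mathcal M(-Z)$ are globally generated, so
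$$\operatorname{len}(M/\bar IM)=\chi(\mathcal M|_Z)=r\chi(Z)+c_1(\mathcal M)\cdot Z.$$
Now apply (R2) and the projection formula.

(c) Generators of $I$ give an exact sequence of vector bundles $0\to\mathcal K\to\mathcal O^s\to\mathcal O(-Z)\to0$. Taking cohomology before and after tensoring with $\mathcal M$ gives
$$H^1(\mathcal K)\cong\bar I/I,\qquad H^1(\mathcal K\otimes\mathcal M)\cong\bar IM/IM.$$
Pick a closed point on each exceptional curve of $X'$. Since $k$ is infinite, there are $r$ elements of $M$ that form a basis of the fibre of $\mathcal M$ at each of these points. They define an exact sequence
$$0\to\mathcal O^r\to\mathcal M\to\mathcal C\to0$$
in which the support of $\mathcal C$ contains no exceptional curve. This support is finite over $\operatorname{Spec}A$, hence affine, so $H^1(\mathcal K\otimes\mathcal C)=0$. Thus $H^1(\mathcal K)^r$ surjects onto $H^1(\mathcal K\otimes\mathcal M)$. ∎

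If $I$ has colength $\ell$, then $\mathfrak m^\ell\subseteq I$, and so
$$Z(I)\le\ell Z_0.\tag{1}$$
The set $\tau(I)$ records the coefficients where equality holds.

**Lemma 3.2.** *Let $I$ have colength $\ell$, and suppose $E\in\tau(I)$. Then:*

*(a) $I=\{f\in A:v_E(f)\ge\ell n_E\}$, the cycle $Z=Z(I)$ is anti-nef, and $I=I_Z$;*

*(b) the maximal ideal of $A/I$ is principal, and $\mu(I)=e+1$;*

*(c) $e(I)=e\ell$ if and only if $H\subseteq\tau(I)$.*

*Proof.* (a) Put $V_j=\{f\in A:v_E(f)\ge jn_E\}$, and choose $t\in\mathfrak m$ with $v_E(t)=n_E$. Since $t^j\in V_j\setminus V_{j+1}$, we have
$$A=V_0\supsetneq V_1\supsetneq\dots\supsetneq V_\ell\supseteq I.$$
Hence $I=V_\ell$, and each step of this chain has length one.

A general $f\in I$ has divisor $Z+C$, where $C$ is effective and has no exceptional component. So $Z$ is anti-nef. Finally, $I\subseteq I_Z\subseteq V_\ell=I$.

(b) The chain shows that $\mathfrak m=I+(t)$. As $t\notin\mathfrak m^2$, we can write $\mathfrak m=(y_1,\dots,y_e,t)$ with $y_i\in I$. The ideal $(y_1,\dots,y_e,t^\ell)\subseteq I$ has colength at most $\ell$, so it equals $I$. Thus $\mu(I)\le e+1$. Conversely, $\mathfrak mI\subseteq I_{Z+Z_0}$ and $Z\ge Z_0$ give
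$$\mu(I)\ge\chi(Z+Z_0)-\chi(Z)=1-Z\cdot Z_0\ge1+e.$$

(c) By (R2), $e(I)=-Z^2=2\ell+K\cdot Z$. Hence $e\ell-e(I)=K\cdot(\ell Z_0-Z)$. Now apply (1) and (R3). ∎

For Wunram's special modules and for ideals represented on $X$, the next statement is part of [G2, Theorem 4.10]. We remove both restrictions.

**Proposition 3.3.** *Let $M$ be a nonfree MCM module. Then $\Sigma(M)=\{E:c(M)\cdot E>0\}$ is nonempty. For every $\mathfrak m$-primary ideal $I$, the module $M/IM$ is free over $A/I$ if and only if $\Sigma(M)\subseteq\tau(I)$.*

*Proof.* Put $r=\operatorname{rank}M$, $\mu=\mu(M)$ and $\ell=\operatorname{len}(A/I)$. Since $\mu>r$, Lemma 3.1(b) gives $\Sigma(M)\neq\emptyset$.

Each of the two conditions forces $I=\bar I$. For the second, this is Lemma 3.2(a). For the first, Lemma 3.1(c) gives
$$\mu\operatorname{len}(\bar I/I)=\operatorname{len}(\bar IM/IM)\le r\operatorname{len}(\bar I/I),$$
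and $\mu>r$.

So assume $I=\bar I$. By Lemma 3.1(b),
$$\mu\ell-\operatorname{len}(M/IM)=c(M)\cdot(\ell Z_0-Z(I)).$$
The left side vanishes exactly when $M/IM$ is free. By (1), the right side vanishes exactly when $\Sigma(M)\subseteq\tau(I)$. ∎

**Proof of Theorem B.** Put $\ell=\operatorname{len}(A/I)$. The implication (a)⇒(b) is (U2).

(b)⇒(c). Let $M$ be $I$-Ulrich, of rank $r$ and with $\mu$ minimal generators. It is nonfree, so $\emptyset\ne\Sigma(M)\subseteq\tau(I)$ by Proposition 3.3. Hence $\mu(I)=e+1$ by Lemma 3.2(b). The two parts of Lemma 2.1 give
$$e(\mu-r)=\mu(\Omega M)=\mu(e-1).$$
Thus $\mu=er$, that is, $M$ is $\mathfrak m$-Ulrich. Moreover $r\,e(I)=\operatorname{len}(M/IM)=\mu\ell$, so $e(I)=e\ell$. Lemma 3.2(c) gives $H\subseteq\tau(I)$.

(c)⇒(a). By Lemma 3.2, $I=I_Z$ with $Z$ anti-nef, so $I^2=QI$. By the same lemma, the $A/I$-module $I/Q$ has $e-1$ generators and length $e(I)-\ell=(e-1)\ell$. It is therefore free, and (U1) applies.

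For the last assertion, we have shown that an $I$-Ulrich module satisfies $\mu=er$ and $\Sigma(M)\subseteq\tau(I)$. Conversely, suppose these two conditions hold. Then $M$ is nonfree, and $M/IM$ is free by Proposition 3.3. Its length is $er\ell=r\,e(I)$, so $M$ is $I$-Ulrich. Finally, $\mu=er$ is equivalent to $c(M)\cdot Z_0=(e-1)r$ by Lemma 3.1(b). ∎

## 4. Proof of Theorem A

By Theorem B, parts (1) and (2) follow from part (3). Here we use that an ideal with $\tau(I)\ne\emptyset$ is not a parameter ideal, by Lemma 3.2(b).

Fix an admissible set $T$. Let $R=\bigoplus_\Delta R_\Delta$ be the lattice spanned by the curves outside $T$. For the positive definite form $(x,y)=-x\cdot y$, each $R_\Delta$ is a root lattice with simple roots $\alpha_i$ and fundamental weights $\varpi_i$. Write $\|x\|^2=(x,x)$.

We first turn the classification into a shortest vector problem.

**Lemma 4.1.** *Let $\ell\ge1$. Every $D\in\ell Z_0+R$ satisfies $\|D\|^2\ge e\ell$. Equality holds for some $D$ if and only if there is an ideal $I$ of colength $\ell$ with $T\subseteq\tau(I)$. In that case $D=Z(I)$ attains equality.*

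*Proof.* Since $K\cdot R=0$, we have $2\chi(D)=\|D\|^2-\ell(e-2)$. So the inequality is equivalent to $\chi(D)\ge\ell$.

Write $D=D_+-D_-$, where $D_\pm\ge0$ have no common component. Then $D_+>0$ because $T\neq\emptyset$. Also
$$\chi(D)=\chi(D_+)+\tfrac12\big(\|D_-\|^2+K\cdot D_-\big)+D_+\cdot D_-\ge\chi(D_+).$$
Put $I'=I_{D_+}$. For each $E\in T$, (1) and (R1) give
$$\ell\le v_E(I')/n_E\le\operatorname{len}(A/I')\le\chi(D_+)\le\chi(D).$$
This proves the inequality. If $\chi(D)=\ell$, it also shows that $I'$ has colength $\ell$ and $T\subseteq\tau(I')$.

Conversely, if $I$ is such an ideal, then $Z(I)\in\ell Z_0+R$. By Lemma 3.2(a) and (R2), $\chi(Z(I))=\ell$. ∎

**Step 1: the marked curves.** Decompose $Z_0=\nu+\sum_\Delta\lambda_\Delta$ orthogonally, with $\nu\perp R$ and $\lambda_\Delta\in R_\Delta\otimes\mathbb Q$. Each $\lambda_\Delta$ is a dominant weight, since $Z_0$ is anti-nef.

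Let $\theta$ be the highest root of $\Delta$. Lemma 4.1 gives $\|Z_0-\theta\|^2\ge e$, that is, $(\lambda_\Delta,\theta)\le1$. Hence either $\lambda_\Delta=0$, or $\lambda_\Delta=\varpi_i$ where $\alpha_i$ has coefficient $1$ in $\theta$. These $\varpi_i$ are the minuscule weights. Up to diagram symmetry, they are those indicated in the table.

**Step 2: shortest vectors.** Each coset of $R_\Delta$ in its weight lattice contains exactly one dominant weight that is minuscule or zero [B, Ch. VI]. Write $[x]$ for this representative of the coset of $x$.

A shortest vector $x$ in a coset satisfies $|(x,\alpha)|\le1$ for every root $\alpha$, since otherwise $x+\alpha$ or $x-\alpha$ would be shorter. The Weyl group preserves the coset, so the dominant conjugate of $x$ is $[x]$. Thus $[x]$ is the unique dominant shortest vector of its coset.

Since $\|\nu\|^2=e-\sum\|\lambda_\Delta\|^2$, we obtain
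$$\min_{D\in\ell Z_0+R}\|D\|^2-e\ell=\ell(\ell-1)\big(e-\rho(T)\big)+\sum_{\Delta\text{ marked}}\delta_\Delta(\ell),\tag{2}$$
where
$$\delta_\Delta(\ell)=\|[\ell\lambda_\Delta]\|^2-\ell^2\|\lambda_\Delta\|^2+\ell(\ell-1)\rho_\Delta.$$

**Step 3: $\delta_\Delta(\ell)=0$ for $1\le\ell\le h_\Delta$, and $\delta_\Delta(\ell)>0$ for $\ell>h_\Delta$.** Drop the subscript $\Delta$ and put $\eta=\rho/(\rho-\|\lambda\|^2)$. Then
$$\delta(\ell)=\|[\ell\lambda]\|^2-\rho\ell(1-\ell/\eta).$$
The standard norms of the fundamental weights [B, Planches] give the following values.

| case | $(\lambda,\lambda)$ | $\eta$ |
|---|---|---|
| $\mathsf A_n,\ \varpi_p$ | $p(n+1-p)/(n+1)$ | $(n+1)/p$ |
| $\mathsf D_n,\ \varpi_1$ | $1$ | $2$ |
| $\mathsf D_n,\ \varpi_n$, $n$ even | $n/4$ | $2$ |
| $\mathsf D_n,\ \varpi_n$, $n\ge5$ odd | $n/4$ | $2(n-1)/(n-2)$ |
| $\mathsf E_6,\ \varpi_1$ | $4/3$ | $3$ |
| $\mathsf E_7,\ \varpi_7$ | $3/2$ | $2$ |

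In every case $h=\lfloor\eta\rfloor\ge2$. Hence $\delta(\ell)>0$ for $\ell>h$. Clearly $\delta(1)=0$. For $2\le\ell\le h$ there are four cases.

- In type $\mathsf A_n$, $[\ell\lambda]=\varpi_{\ell p}$. Its squared norm is $\ell p\,(1-\ell p/(n+1))$.
- For $(\mathsf D_n,\varpi_n)$ with $n$ odd, $[2\lambda]=\varpi_1$. Its squared norm is $1$.
- For $\mathsf E_6$ and $\ell=2$, $[2\lambda]=\varpi_6$. Its squared norm is $4/3$.
- In all other cases $\ell=\eta$ and $[\ell\lambda]=0$.

In each case $\delta(\ell)=0$ and $\ell\lambda-[\ell\lambda]=C_\Delta(\ell)$.

The supports in the first table follow by expanding in simple roots. In type $\mathsf A_n$, the coefficient of $\alpha_i$ is $\ell\min(i,p)-\min(i,\ell p)$. For $\mathsf D_n$ with $n$ odd, the coefficients of $2\varpi_n-\varpi_1$ are $(0,1,\dots,n-3,\frac{n-3}2,\frac{n-1}2)$. For $\mathsf E_6$, those of $2\varpi_1-\varpi_6$ are $(2,1,2,2,1,0)$. In the remaining cases $C_\Delta(\ell)$ is a nonzero dominant weight, so it has full support.

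**Step 4: conclusion.** The left side of (2) is nonnegative by Lemma 4.1. Taking $\ell=2$ gives $\rho(T)\le e$. So all terms on the right of (2) are nonnegative. By Step 3, they all vanish exactly when $\ell\le N(T)$.

By Lemma 4.1, an ideal $I$ of colength $\ell$ with $T\subseteq\tau(I)$ exists exactly for these $\ell$. By Lemma 3.2(a), it is the stated valuation ideal and equals $I_{Z(I)}$.

The cycle $Z(I)$ is anti-nef and is a shortest vector of $\ell Z_0+R$. Its projection to each $R_\Delta\otimes\mathbb Q$ is therefore a dominant shortest vector of its coset, namely $[\ell\lambda_\Delta]$. Hence
$$Z(I)=\ell Z_0-\sum_\Delta C_\Delta(\ell).$$
This gives $I=I^T_\ell$ and the description of $\tau(I)$. ∎

## 5. Proof of Theorem C

Put $c=e-1$. Let $x=x_1,\dots,x_d\in S$ lift generators of a minimal reduction of $\mathfrak m$. In this section a bar denotes reduction modulo $(x)$. The ring $\bar S$ is regular of dimension $c$. Since $A/xA$ has length $c+1$, we have $\bar{\mathfrak a}=\bar{\mathfrak n}^2$.

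Suppose $J$ is a parameter ideal of $S$ with $\bar J=\bar{\mathfrak n}$. Then we can write
$$J=(y_1,\dots,y_c,q_1,\dots,q_d),\qquad(\bar y_1,\dots,\bar y_c)=\bar{\mathfrak n},\qquad q_j\in(x).\tag{3}$$
To do this, choose the $y_i$ among minimal generators of $J$, and subtract suitable combinations of them from the other generators.

**(a)⇒(b).** The module $M=\Omega^{d+1}(A/I)$ is $I$-Ulrich by (U2), and $\mathfrak m$-Ulrich by Lemma 2.1(a). Applying Lemma 2.1(b) to both ideals gives $\mu(I)=\mu(\mathfrak m)=d+c$.

Take an exact sequence $0\to W\to S^\mu\to M\to0$ with $\mu=\mu(M)$. Let $q=q_1,\dots,q_d$ lift generators of $Q$. Both $x$ and $q$ are $M$-regular sequences, so
$$W/xW\cong\bar{\mathfrak n}^{\oplus\mu},\qquad W/qW\cong(J/(q))^{\oplus\mu}.$$
Counting generators gives $\mu(J/(q))=c$. Thus $J$ is generated by $d+c$ elements and is a parameter ideal.

Now $J/J^2\to I/I^2$ is a surjection of free $A/I$-modules of the same rank. It is therefore injective, which means $\mathfrak a\subseteq J^2$.

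**(b)⇒(a).** We have $\bar{\mathfrak n}^2\subseteq\bar J^2$. Looking at degree two of the polynomial ring $\operatorname{gr}_{\bar{\mathfrak n}}\bar S$ gives $\bar J=\bar{\mathfrak n}$. Choose generators as in (3).

For $i\le j$, pick $f_{ij}\in\mathfrak a$ with $\bar f_{ij}=\bar y_i\bar y_j$. Since $f_{ij}\in J^2$, we can write
$$f_{ij}\equiv\sum_{a\le b}u_{ij,ab}\,y_ay_b\pmod{(q)J}.$$
Reducing modulo $(x)$ shows that the matrix $(u_{ij,ab})$ is the identity modulo $\mathfrak n$, so it is invertible. Hence $(y)^2\subseteq\mathfrak a+(q)J$, that is, $I^2=QI$ for $Q=qA$. Also $I/I^2=J/J^2$ is free of rank $d+c>d$. So $I$ is an Ulrich ideal.

From now on assume $c\ge2$, and write $\omega=\omega_A$. Then $\mu(\omega)=c$. Recall that $A/I$ is a complete intersection exactly when $J$ is a parameter ideal of $S$.

**(a)⇒(c).** By (b), $A/I$ is a complete intersection, hence Gorenstein. By (U1), $I/Q$ is a nonzero free $A/I$-module, so $Q:I=I$. Since $\omega/Q\omega$ is the injective hull of $k$ over $A/Q$, the Matlis dual of $\omega/I\omega$ is $(Q:I)/Q=I/Q$. This is free over the Gorenstein ring $A/I$, so $\omega/I\omega$ is free too.

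**(c)⇒(b).** The module $\omega/(I+xA)\omega$ is free of rank $c$ over $A/(I+xA)$. Its length is at most $\operatorname{len}(\omega/x\omega)=c+1<2c$. Hence $I+xA=\mathfrak m$, and we can choose generators as in (3).

Let
$$0\to G_c\xrightarrow{\partial_c}G_{c-1}\to\cdots\xrightarrow{\partial_1}G_0$$
be the dual of the minimal $S$-free resolution of $A$. It is the minimal resolution of $\omega$. The entries of $\partial_c$ generate $\mathfrak a$, and by (c) the entries of $\partial_1$ lie in $J$.

Modulo $(x)$, the resolution of $A$ becomes the minimal resolution of $\bar S/\bar{\mathfrak n}^2$. This is the Eagon–Northcott complex of
$$\begin{pmatrix}\bar y_1&\bar y_2&\cdots&\bar y_c&0\\0&\bar y_1&\cdots&\bar y_{c-1}&\bar y_c\end{pmatrix}.$$
So we can choose bases with $\bar\partial_i=P_i(\bar y)$, where the $P_i(Y)$ are the matrices of the dual Eagon–Northcott complex over $\mathbb Z[Y_1,\dots,Y_c]$. Their entries are linear for $i<c$ and quadratic for $i=c$. Over $k[Y]$ they also form a resolution. Consequently, over $k[Y]$:

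- for $1\le i<c$, the matrix $P_i$ kills no nonzero constant vector;
- the matrix $P_{c-1}$ kills no nonzero vector of linear forms.

*Claim. Let $1\le i<c$, and suppose that $\partial_i$ has entries in $J$. Then $\ker\partial_i\subseteq JG_i$. If $i=c-1$, then $\ker\partial_i\subseteq J^2G_i$.*

We have $\operatorname{gr}_JS=(S/J)[Y,U]$, where $Y$ and $U$ are the initial forms of $y$ and $q$. The class of $\partial_i$ modulo $J^2$ is a matrix of linear forms over this ring. Let $L(Y,U)$ be its reduction to $k[Y,U]$. By (3), $L(Y,0)=P_i(Y)$. So $L$ is injective on constant vectors.

If $i=c-1$, then $L$ is also injective on vectors $w$ of linear forms. Indeed, suppose $Lw=0$. Setting $U=0$ gives $w(Y,0)=0$, so $w=\sum_jU_jw_j$ with constant vectors $w_j$. The terms of degree one in $U$ then give $P_i(Y)w_j=0$ for all $j$. Hence $w=0$.

A map of finite free $S/J$-modules that is injective modulo the maximal ideal is injective. Therefore $\partial_i$ induces an injection
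$$G_i/JG_i\to JG_{i-1}/J^2G_{i-1}.$$
For $i=c-1$ it also induces an injection
$$JG_i/J^2G_i\to J^2G_{i-1}/J^3G_{i-1}.$$
This proves the claim.

By the claim and induction, $\partial_1,\dots,\partial_{c-1}$ have entries in $J$. Then $\partial_c$ has entries in $J^2$, so $\mathfrak a\subseteq J^2$. ∎

## 6. Consequences and examples

**Corollary 6.1.** *In the setting of Theorem C, suppose $e\ge3$. Then $A$ has finitely many Ulrich ideals if and only if $A/\mathfrak f(\omega_A)$ is Artinian with principal maximal ideal. In that case the Ulrich ideals are all the proper ideals containing $\mathfrak f(\omega_A)$. This holds for every rational surface singularity with $e\ge3$, and there $\mathfrak f(\omega_A)=I^H_{N(H)}$.*

*Proof.* An Artinian quotient of $S$ with principal maximal ideal is a complete intersection. If $A/\mathfrak f(\omega_A)$ has embedding dimension at least two, it has infinitely many ideals of colength two. Otherwise it is a discrete valuation ring or an Artinian principal ideal ring. The first two assertions now follow from Theorem C.

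For a rational surface singularity with $e\ge3$, the module $\omega_A$ is nonfree, and it is locally free on the punctured spectrum. So $\mathfrak f(\omega_A)$ is $\mathfrak m$-primary. Apply Proposition 3.3, Lemma 3.2(b) and Theorem A. ∎

For rational triple points, $\mathfrak f(\omega_A)$ is the trace ideal of $\omega_A$ [HHS, Corollary 3.4]. So Corollary 6.1 recovers [MY, Theorem 1.1] without using the classification of triple points. The statement with the trace ideal fails in higher multiplicity, by an example in [MY]. With $\mathfrak f(\omega_A)$ it holds for all $e\ge3$.

**Corollary 6.2.** *Let $A$ be a rational surface singularity with $e\ge3$, whose minimal resolution has $b$ curves of self-intersection $-2$. The number $N$ of Ulrich ideals satisfies $N\le1+b/e$. Equality occurs for every $e\ge3$ and every $N\ge1$.*

*Proof.* Assume $N\ge2$, so that $\rho(H)=e$. By the table, each marked component has at least $\rho_\Delta h_\Delta-1\ge\rho_\Delta(N-1)$ vertices. Summing gives $b\ge e(N-1)$.

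For equality, take a central $(-e)$-curve with $e$ arms, each a chain of $N-1$ curves of self-intersection $-2$. This tree has reduced fundamental cycle, so it is rational, and its multiplicity is $e$. For $N\ge2$ each arm has $\rho_\Delta=1$ and $h_\Delta=N$. For $N=1$ we have $\rho(H)=0$. ∎

**Example 6.3 (double points).** Here $Z_0$ is the highest root. Write $N_i=N(\{\alpha_i\})$, numbering the whole diagram as in [B]. Theorem A gives:

- $\mathsf A_n$: $N_i=\min(i,n+1-i)$.
- $\mathsf D_n$: $N_1=2$, $N_i=\lfloor i/2\rfloor$ for $2\le i\le n-2$, and $N_{n-1}=N_n=\lfloor n/2\rfloor$.
- $\mathsf E_6$: $N_1=N_6=2$, and all other $N_i=1$.
- $\mathsf E_7$: $N_6=2$, $N_7=3$, and all other $N_i=1$.
- $\mathsf E_8$: $N_1=2$, and all other $N_i=1$.

By Theorem A(3), $I_\ell^{\{E\}}=I_\ell^{\{F\}}$ exactly when $F\in\tau(I^{\{E\}}_\ell)$. For $\mathsf A_n$, $\mathsf D_{2m}$, $\mathsf D_{2m+1}$, $\mathsf E_6$, $\mathsf E_7$, $\mathsf E_8$ this gives, respectively,
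$$\lfloor(n+1)/2\rfloor,\quad m+2,\quad m+1,\quad2,\quad3,\quad2$$
Ulrich ideals. These are the numbers of [G2, Theorem 1.4], now valid in every characteristic.

**Example 6.4 (triple points).** In the triple point $F_n$ of [MY], with $n\ge1$, deleting the $(-3)$-curve leaves an $\mathsf A_n$ marked at an end and a marked $\mathsf E_6$. So $\rho(H)=1+2=e$, and there are $\min(n+1,3)$ Ulrich ideals. This agrees with the computation from equations in [MY].

For the cyclic quotient $\frac17(1,3)$, with graph $(-3,-2,-2)$, we have $\rho(H)=1<3$. By Theorems A and B, $\mathfrak m$ is the only non-parameter ideal that admits an Ulrich module. This settles the point left open in the last example of [G2].

**Example 6.5.** Unlike Theorem C, the implication (b)⇒(a) of Theorem B does not hold for all domains of minimal multiplicity. Take
$$A=k[[t^4,t^6,t^9,t^{11}]],\qquad I=(t^4,t^9,t^{11}),\qquad M=A+At=k+kt+t^4k[[t]].$$
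Then $IM=t^4M$ and $\operatorname{len}(M/IM)=4=\mu(M)\operatorname{len}(A/I)$, so $M$ is $I$-Ulrich. But $I/(t^4)$ has two minimal generators and length two, so it is not free over $A/I$. Hence $I$ is not an Ulrich ideal.
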